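\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\ddt}[1]{\frac{\mathrm{d}#1}{\mathrm{d}t}}

\title{Short proofs for planar chemical reaction systems\\ with prescribed algebraic limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Craciun and Erban showed that the ovals of a nonsingular algebraic curve
$h(x,y)=0$ of degree $n_h$ which lie in the positive quadrant are stable limit
cycles of an explicit chemical system of order $2n_h+1$. Their theorem is proved
here from one scalar linear differential equation and compactness. The proof
uses no Poincar\'e--Bendixson theory, return map or divergence integral. The
other two theorems of their paper follow from the same lemma. In particular,
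their reversible system of order $4N+2$ with $N$ algebraic limit cycles is
replaced by a closed formula with integer coefficients and no small parameter,
which works for every order $n\ge\max\{5,3N+1\}$.
\end{abstract}

\section{Introduction}

When two chemical species $X$ and $Y$ react under mass-action kinetics, their
concentrations $x(t)$ and $y(t)$ solve a planar system of ordinary differential
equations (ODEs)
\begin{equation}
\ddt{x}=f(x,y),\qquad \ddt{y}=g(x,y),
\label{ode}
\end{equation}
with polynomials $f$ and $g$. Sustained oscillations correspond to stable limit
cycles in the positive quadrant $Q=(0,\infty)^2$. A limit cycle lying on an
algebraic curve $h(x,y)=0$ is called \emph{algebraic}, and one can ask for a
system whose limit cycles are the ovals of a given curve. For a nonsingular curve
of degree $n_h$, Winkel~\cite{Winkel} found a polynomial system of degree
$2n_h-1$ in which all ovals attract. Christopher~\cite{Christopher} lowered the
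degree to $n_h$, without requiring every oval to attract.

The main theorem of Craciun and Erban~\cite[Theorem 3]{CE} is the chemical
counterpart of Winkel's result. It is derived there from a transversality
criterion~\cite[Theorem 2]{CE}, whose proof analyses a family of trapping annuli.
Plesa, Erban, Gasull and Craciun~\cite{PEGC} have recently given another proof,
through an identity of Giacomini and Grau~\cite{GG} and the divergence criterion
for periodic orbits. After recalling reaction networks in Section~\ref{sec2}, we
prove the theorem in Section~\ref{sec3} from the equation
$\mathrm{d}h/\mathrm{d}t=s\,h$, where $s<0$ near each oval. The argument is a
local form of Lyapunov's direct method, which was applied to Winkel's vector field
in~\cite{KPC}. Lemma~\ref{lemchem}, Lemma~\ref{lemdecay} and the proof of
Theorem~\ref{thmmain} contain all of it.

The remaining theorem of Craciun and Erban~\cite[Theorem 1]{CE} provides a
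reversible network of order $4N+2$ with $N$ algebraic limit cycles. In
Section~\ref{sec4}, we obtain it from Lemma~\ref{lemdecay} as well, using a
different network for which the required sign is that of a sum of two squares.
Section~\ref{sec5} compares these arguments with the earlier ones.

\section{Chemical reaction networks and their rate equations}
\label{sec2}

We write $(i,j)$ for the complex $iX+jY$, where $i$ and $j$ are nonnegative
integers. A \emph{reaction network} is a finite set of reactions
$(i,j)\to(i',j')$ between distinct complexes, each with a positive rate constant
$\kappa$. Its \emph{rate equations} are the system~(\ref{ode}) in which $(f,g)$
is the sum, over all reactions, of the terms
\begin{equation}
\kappa\,x^i y^j\,(i'-i,\;j'-j).
\label{term}
\end{equation}
We then say that the network \emph{realizes} the system. The \emph{order} of the
network is the largest value of $i+j$ among its reactant complexes. The network
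is \emph{reversible} if it contains the reverse of each of its reactions.

\medskip\noindent
{\bf Example.} Give all six reactions of the triangle
\begin{equation}
\emptyset\rightleftharpoons X,\qquad X\rightleftharpoons Y,\qquad
Y\rightleftharpoons\emptyset
\label{triangle}
\end{equation}
the rate constant $1$. Then $(f,g)=(-p,-q)$, where
\begin{equation}
p=2x-y-1,\qquad q=2y-x-1.
\label{pq}
\end{equation}
By~(\ref{term}), adding $iX+jY$ to every complex and changing all rate constants
to $\kappa$ multiplies this vector field by $\kappa\,x^iy^j$.

\medskip\noindent
Our first lemma is a special case of the realization theorem of H\'ars and
T\'oth~\cite{HT}.

\begin{lemma}
\label{lemchem}
A system~$(\ref{ode})$ of degree $n$ in which $f$ and $g$ are divisible by $xy$
is realized by a network of order $n$.
\end{lemma}

\begin{proof}
For each nonzero term $a\,x^iy^j$ of $f$, take the reaction
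$(i,j)\to(i+\operatorname{sgn}a,\,j)$ with rate constant $|a|$. For each nonzero
term $b\,x^iy^j$ of $g$, take $(i,j)\to(i,\,j+\operatorname{sgn}b)$ with rate
constant $|b|$. The products are complexes because $i,j\ge1$, and
by~(\ref{term}) each reaction contributes exactly its own term.
\end{proof}

\section{Chemical systems with stable algebraic limit cycles}
\label{sec3}

A \emph{limit cycle} is a periodic orbit $\Gamma$ which is isolated among
periodic orbits. It is \emph{stable} if every neighbourhood $K$ of $\Gamma$
contains a neighbourhood whose solutions remain in $K$ for $t\ge0$ and approach
$\Gamma$ as $t\to\infty$. We call it \emph{unstable} if it is stable in reversed
time. Subscripts $x$ and $y$ denote partial derivatives.

\begin{definition}
A \emph{regular oval} of a smooth function $u$ is a simple closed curve on which
$u=0$ and $\nabla u\ne0$.
\end{definition}

\noindent
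By the implicit function theorem, a regular oval is smooth, and $u$ has no other
zeros near it. All statements about dynamics in our three theorems come from the
next lemma.

\begin{lemma}
\label{lemdecay}
Let $u$ and $s$ be smooth functions on an open subset of the plane, and suppose
that
\begin{equation}
\ddt{u}=s\,u
\label{linear}
\end{equation}
along the solutions of~$(\ref{ode})$ in this set. Let $\Gamma$ be a regular oval
of $u$ which contains no equilibrium. Then $\Gamma$ is a stable limit cycle if
$s<0$ on $\Gamma$, and an unstable limit cycle if $s>0$ on $\Gamma$.
\end{lemma}

\begin{proof}
Reversing time if necessary, assume that $s<0$ on $\Gamma$. Take any compact
neighbourhood $K$ of $\Gamma$ so small that, in $K$, we have $s\le-c$ for some
$c>0$ and $u$ vanishes only on $\Gamma$. Put
$$
m=\min_{\partial K}|u|>0,\qquad U=\{z\in K:\ |u(z)|<m\}.
$$
For as long as a solution $z(t)$ starting in $U$ stays in $K$,
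equation~(\ref{linear}) gives
\begin{equation}
|u(z(t))|\le e^{-ct}\,|u(z(0))|<m.
\label{decay}
\end{equation}
Hence the solution never reaches $\partial K$, and~(\ref{decay}) holds for all
$t\ge0$. Thus $u(z(t))\to0$, and $z(t)$ approaches $\Gamma$ because $K$ is
compact.

By~(\ref{decay}), a solution starting on $\Gamma$ stays on $\Gamma$. Its speed is
bounded away from zero, so it travels round $\Gamma$ in finite time, and $\Gamma$
is a periodic orbit. No other periodic orbit meets $U$, since it would have to
approach $\Gamma$.
\end{proof}

\noindent
We can now prove the main theorem of Craciun and Erban~\cite[Theorem 3]{CE}.

\begin{theorem}
\label{thmmain}
Let $h$ be a real polynomial of degree $n_h$ such that $\nabla h\ne0$ at all real
points of the curve $h=0$, and suppose that this curve has $N\ge1$ ovals in $Q$.
For every $\varepsilon\in\mathbb{R}$, the system
\begin{equation}
\ddt{x}=-\,xy\,\big(h\,h_x+\varepsilon\,h_y\big),\qquad
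\ddt{y}=-\,xy\,\big(h\,h_y-\varepsilon\,h_x\big)
\label{main}
\end{equation}
has degree $2n_h+1$ and is realized by a reaction network of that order. It
satisfies $\mathrm{d}h/\mathrm{d}t=s\,h$ with the cofactor
$s=-\,xy\,\|\nabla h\|^2$. For every $\varepsilon>0$, all $N$ ovals are stable
algebraic limit cycles.
\end{theorem}

\begin{proof}
The degree is that of $xy\,h\,\nabla h$, namely $2n_h+1$, and
Lemma~\ref{lemchem} supplies the network. The terms containing $\varepsilon$
cancel in
$$
\ddt{h}=h_x\ddt{x}+h_y\ddt{y}=-\,xy\,\|\nabla h\|^2\,h .
$$
On each oval we have $xy>0$ and $\nabla h\ne0$. There the cofactor is negative,
and the vector field equals $\varepsilon\,xy\,(-h_y,h_x)$, which is nonzero for
$\varepsilon>0$. Apply Lemma~\ref{lemdecay} with $u=h$.
\end{proof}

\noindent
The transversality criterion~\cite[Theorem 2]{CE} was not needed above, but it
follows in the same way. We make explicit its tacit assumption that the curve
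avoids the coordinate axes. This assumption is necessary, because a point of the
curve on an axis would be an equilibrium.

\begin{theorem}
\label{thmtrans}
Let $f_0$, $g_0$ and $h$ be real polynomials, let $\varepsilon>0$, and put
$s=f_0\,h_x+g_0\,h_y$. Let $\Gamma$ be a simple closed curve on which $h=0$,
$xy\ne0$ and $s\ne0$. Then $\Gamma$ is an algebraic limit cycle of
\begin{equation}
\ddt{x}=h\,f_0-\varepsilon\,xy\,h_y,\qquad
\ddt{y}=h\,g_0+\varepsilon\,xy\,h_x .
\label{trans}
\end{equation}
It is stable if $s<0$ on $\Gamma$ and unstable if $s>0$ on $\Gamma$.
\end{theorem}

\begin{proof}
Again $\mathrm{d}h/\mathrm{d}t=s\,h$. On $\Gamma$, the function $s$ has one sign,
and $s\ne0$ forces $\nabla h\ne0$. So $\Gamma$ is a regular oval on which the
vector field $\varepsilon\,xy\,(-h_y,h_x)$ does not vanish, and
Lemma~\ref{lemdecay} applies.
\end{proof}

\noindent
Although hyperbolicity is not part of these statements, it too can be read off
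from~(\ref{linear}). Use $u$ as the coordinate on a short segment normal to
$\Gamma$. The solution starting at coordinate $v$ returns after a time $T(v)$,
with coordinate $v\exp\int_0^{T(v)}s\,\mathrm{d}t$. The return map therefore has
derivative $\exp\int_0^{T(0)}s\,\mathrm{d}t\ne1$ at $v=0$, in agreement
with~\cite{GG}. On an oval of system~(\ref{main}), the element of arc length is
$\mathrm{d}\ell=\varepsilon\,xy\,\|\nabla h\|\,\mathrm{d}t$, so this multiplier
equals
$$
\exp\Big(-\frac1\varepsilon\oint_\Gamma\|\nabla h\|\,\mathrm{d}\ell\Big).
$$

\section{Reversible chemical systems with multiple algebraic limit cycles}
\label{sec4}

Let $L=1+x+y$, and let $p$ and $q$ be given by~(\ref{pq}). Following Boros,
Craciun and Yu~\cite{BCY}, we build a network from translated copies of a small
one, here the triangle~(\ref{triangle}). Once the copies fill a large triangle,
the reactions used in Lemma~\ref{lemchem} are already present, and adding them
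cannot destroy reversibility.

\begin{lemma}
\label{lemrev}
Let $A$ and $B$ be polynomials of degree at most $n-1$ which are divisible by
$xy$. Then the system~$(\ref{ode})$ with
$$
f=-\,p\,L^{n-1}+A,\qquad g=-\,q\,L^{n-1}+B
$$
is realized by a reversible network of order $n$.
\end{lemma}

\begin{proof}
Every monomial $x^iy^j$ with $i+j\le n-1$ has a positive coefficient $\kappa$ in
$L^{n-1}$. For each of them, take the six reactions among $(i,j)$, $(i+1,j)$ and
$(i,j+1)$, with rate constant $\kappa$. By the example in Section~\ref{sec2},
this reversible network of order $n$ realizes $L^{n-1}(-p,-q)$. If $i,j\ge1$ and
$i+j\le n-1$, it contains all four reactions $(i,j)\to(i\pm1,j)$ and
$(i,j)\to(i,j\pm1)$. Adding the reactions which Lemma~\ref{lemchem} assigns to
$(A,B)$ thus only increases some existing rate constants.
\end{proof}

\noindent
Let $W^a(n)$ be the supremum of the number of algebraic limit cycles over weakly
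reversible networks whose complexes have at most $n$ molecules, as in~\cite{CE}.
Reversible networks of order $n$ belong to this class. The case $n=4N+2$ of our
last theorem is~\cite[Theorem 1]{CE}.

\begin{theorem}
\label{thmrev}
Let $N\ge1$ and $n\ge\max\{5,3N+1\}$ be integers, and put
\begin{equation}
h=L^{n-1-3N}\prod_{k=1}^N\big(L^3-(27+k)\,xy\big).
\label{hrev}
\end{equation}
Then the system
\begin{equation}
\ddt{x}=-\,h\,p-x^2y\,q,\qquad \ddt{y}=-\,h\,q+xy^2\,p
\label{rev}
\end{equation}
is realized by a reversible network of order $n$ and has at least $N$ algebraic
limit cycles in $Q$. In particular, $W^a(4N+2)\ge N$, and
$W^a(n)\ge\lfloor(n-1)/3\rfloor$ for all $n\ge5$.
\end{theorem}

\begin{proof}
Expanding~(\ref{hrev}), we see that $h-L^{n-1}$ is divisible by $xy$ and has
degree at most $n-2$. The terms $x^2y\,q$ and $xy^2p$ are divisible by $xy$ and
have degree $4\le n-1$. Hence Lemma~\ref{lemrev} supplies the network.

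On $Q$, consider the function
$$
H=\frac{L^3}{xy},\qquad\text{for which}\qquad
\nabla H=\frac{H}{L}\Big(\frac px,\frac qy\Big).
$$
Its only critical point is $(1,1)$, where $H=27$. Since $L^3$ contains the
monomials $x^2y$, $xy^2$, $y$ and $x$, we have $H\ge\max\{x,y,1/x,1/y\}$. For
$k=1,\dots,N$, the level set $H=27+k$ is therefore nonempty, compact and free of
critical points, so it contains a regular oval $\Gamma_k$ of $u_k=H-27-k$. These
ovals are disjoint and lie on $h=0$. On each of them, the vector field equals
$xy\,(-xq,\,yp)$, which is nonzero because $p=q=0$ only at $(1,1)$.

Along the solutions of~(\ref{rev}), the two terms $\pm\,xy\,pq$ cancel, leaving
$$
\ddt{u_k}=-\,\frac HL\Big(\frac{p^2}{x}+\frac{q^2}{y}\Big)\,h,
\qquad\text{where}\qquad
h=L^{n-1-3N}(xy)^N\,u_1u_2\cdots u_N .
$$
On $\Gamma_k$, every factor other than $u_k$ is nonzero. This is
equation~(\ref{linear}) for $u=u_k$, with $s\ne0$ on $\Gamma_k$, and
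Lemma~\ref{lemdecay} shows that $\Gamma_k$ is a limit cycle.
\end{proof}

\noindent
Since $u_j=k-j$ on $\Gamma_k$, this cycle is stable when $N-k$ is even and
unstable when $N-k$ is odd. All rate constants of the network are positive
integers.

\section{Discussion}
\label{sec5}

The system in Theorem~\ref{thmmain} and its cofactor are those of~\cite{CE}, and
for $\varepsilon=1$ the vector field is Winkel's multiplied by $xy$. The proof
in~\cite{CE} constructs annuli bounded by level curves of $h$ and checks that the
flow enters them. It then excludes equilibria and further periodic orbits, and
infers convergence in the manner of Poincar\'e and Bendixson. The cofactor is
computed only afterwards. Starting from the cofactor replaces all these steps by
the inequality~(\ref{decay}), and the shape of the neighbourhood $K$ plays no
role. The proof in~\cite[Theorems 2.1 and 3.1]{PEGC} does start from the
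cofactor, and covers the more general case in which only its integral over a
period is nonzero. It converts that integral into the integral of the divergence
by~\cite[Theorem 2]{GG}, and then relies on the divergence criterion, which rests
on the return map and Liouville's formula. Lemma~\ref{lemdecay} needs none of
these results.

The idea behind Lemma~\ref{lemdecay} is classical, and we do not claim it as new.
Its closest precedent known to us is in robot path following. Kapitanyuk,
Proskurnikov and Cao~\cite[Lemma 2]{KPC} use $h^2/2$ as a Lyapunov function for
the same type of field without the factor $xy$, and they note the local
exponential decay in a remark. Their convergence proof is global, and uses
separation assumptions and integral estimates along trajectories. Near a compact
oval, the single number $m$ takes their place. We quote Winkel's result
from~\cite{PEGC} and have not compared our argument with his original proof.

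For reversible systems, the construction in~\cite{CE} uses a product of quartics
on a square grid. It requires a transversality check for a model curve, a
continuity argument for the neighbouring curves, a compensation of rate constants
and a small perturbation parameter. Theorem~\ref{thmrev} keeps the product form
and the translated networks of~\cite{CE,BCY}, but avoids these four steps. The
function $1/H$ is the well-known first integral of the rock--paper--scissors
dynamics, written in Lotka--Volterra coordinates~\cite{HS}. What shortens the
proof is that $(p,q)$ is both the negative of the vector field of the
triangle~(\ref{triangle}) and, up to positive factors in each component, the
gradient of $H$.

Theorem~\ref{thmrev} improves the bound of~\cite{CE}, but it is not the best
count known. Using polynomials which they call buffered, the authors
of~\cite{PEGC} obtain reversible systems of degree $n$ with quadratically many
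algebraic limit cycles, and their bound exceeds ours for $n\ge7$. We do not
reprove that result, and we claim no priority over it for the realization step in
Lemma~\ref{lemrev}.

\end{document}
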